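# Fermion-Boson Quantum Field Theory with Three Superconducting Qubits and Passive Transmission Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a time-independent circuit with three qubits, one resonator, and passive transmission lines can simulate an interacting quantum field theory with infinitely many fermionic and bosonic modes. The theory is the model of García-Álvarez *et al.*, whose simulator requires one qubit for each fermionic mode retained. Here both kinds of particles travel in the lines as photons, and the qubits supply the interaction vertex and exact Fermi statistics. For ideal components we prove an error bound valid at any coupling, with no ultraviolet cutoff on the target theory. The number of lines is polylogarithmic in the volume, simulated time, particle number, and inverse error, while the running time is polynomial. A fixed number of qubits also suffices for cutoff theories in any spatial dimension.

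*Introduction.*— Real-time processes in quantum field theories (QFTs) are a natural target for quantum simulators [1]. Following a trapped-ion proposal [2], García-Álvarez *et al.* [3] suggested representing a bosonic field by the continuum of a transmission line. Their fermions, however, had to be truncated. Three qubits encode two fermionic modes, each further mode costs another qubit, and the evolution is assembled from gates without an error estimate. The simulation of the untruncated model was left as a goal.

Later hybrid schemes [4,5], including the most recent ones for Yukawa scattering [6,7], also assign a qubit to each fermionic mode. Digital algorithms can have rigorous error bounds [8], but their registers grow with the number of modes or, in compact encodings, of particles [9]. Delay-line processors use few components at the price of a clocked sequence of operations [10,11]. Static nonlinear rings avoid such control, but simulate bosons [12]. Closest to our aim are results on the universality of time-independent impurity models [13,14]. In particular, Ref. [14] achieves universality with 24 interacting fermionic modes, or 16 with another gate set. Its bath consists of genuine fermions, and the gate sequence is supplied in the initial state.

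In this Letter, we simulate the untruncated model of Ref. [3], in any finite volume, with the three qubits and single resonator that were needed there for two fermionic modes. The rest of the circuit consists of polylogarithmically many passive lines and fixed couplings. Each simulated particle is one photon, and there are no gates, clock, or program register. We are not aware of an earlier simulator of interacting fermionic fields with these resources. Complete proofs are given in the Supplemental Material.

*The model.*— We place the theory of Ref. [3] on a circle of arbitrary length $L$. With $\hbar=c=1$ and momenta in $(2\pi/L)\mathbb Z$,

$$
H=\sum_p\omega_p(b_p^\dagger b_p+d_p^\dagger d_p)+\sum_{k\ne0}|k|\,a_k^\dagger a_k+\int_0^L\!dx\,:\!\psi^\dagger(x)\psi(x)\!:A(x). \tag{1}
$$

Here $\omega_p=\sqrt{p^2+m^2}$ with $m>0$, and

$$
\psi(x)=\sum_p\frac{b_pe^{ipx}+d_p^\dagger e^{-ipx}}{\sqrt{2L\omega_p}},\qquad
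A(x)=i\sum_{k\neq0}\lambda_k\sqrt{\frac{|k|}{2L}}\,\big(a_k^\dagger e^{-ikx}-a_ke^{ikx}\big).
$$

We make two assumptions.

(i) The real couplings obey $|k\lambda_k|\le g$. On each of a fixed number of intervals, $\lambda_k$ is a constant times a fixed power of $|k|$. This covers the band-limited transmon coupling of Ref. [3], and also its flux-qubit coupling $\lambda_k=g/|k|$ with no band limit.

(ii) The initial state $\Psi$ is normalized and has definite fermion parity $\mathcal P=\pm1$. It contains at most $N_0$ bare particles, with momenta at most $\Lambda_0$ in modulus. No restriction is imposed at later times.

For a simulated time $T$ and an error $\varepsilon$, we measure the size of the problem, in any fixed units, by

$$
X=2+L+L^{-1}+m+m^{-1}+T+T^{-1}+g+N_0+\Lambda_0+\varepsilon^{-1}. \tag{2}
$$

*Circuit QED implementation.*— The simulator is a set of one-way transmission lines that start and end at a common junction. These loops come in two lengths. The long ones are slightly shorter than $L$, and the short ones have length $\ell\ll L$. Three of the long loops, called main loops, carry the species $b$, $d$, and $a$.

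The junction contains a fixed passive multiport, a resonator $a_{\rm res}$, and qubits $0$, $1$, and $2$. The resonator and qubits 1 and 2 have fixed detunings and ordinary dipole couplings to the lines. They interact through

$$
H_{\rm v}=g_{\rm v}\,\big(n_1-n_2+\sigma_1^+\sigma_2^++\sigma_1^-\sigma_2^-\big)\big(a_{\rm res}+a_{\rm res}^\dagger\big), \tag{3}
$$

where $n_j=\sigma_j^+\sigma_j^-$. This has the operator structure of the two-mode vertex of Ref. [3].

The lines also pass through Pauli scatterers, at which each photon applies $Z_j=1-2n_j$ or $\sigma_0^x$ to one of the three qubits. Such elements are standard in coherent feedback networks [15], and a qubit-conditioned $\pi$ phase has been used to detect the parity of propagating microwave fields [16]. All components are taken to be lossless. They obey the usual broadband input-output relations [17], in the frame rotating at the carrier frequencies. We call the resulting time-independent Hamiltonian $H_{\rm c}$.

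To encode a state, let $o_s(x)=L^{-1/2}\sum_po_{s,p}e^{ipx}$, where $o_{s,p}$ stands for $b_p$, $d_p$, or $a_p$. Expand the state in products $o^\dagger_{s_1}(x_1)\cdots o^\dagger_{s_n}(x_n)|0\rangle$ with $0<x_1<\dots<x_n<L$. The isometry $\mathcal E$ replaces each factor by a photon at the fraction $x_i/L$ of the corresponding main loop. Everything else is left in its ground state.

Our main result is the following. *Under assumptions (i) and (ii), there is a circuit with $O(\log^2X)$ long loops and $O(\log^3X)$ short loops, and a time $t$, such that*

$$
\big\|e^{-iH_{\rm c}t}\,\mathcal E\Psi-\mathcal E\,e^{-iHT}\Psi\big\|\le\varepsilon \tag{4}
$$

*for every admissible $\Psi$ of parity $\mathcal P$. The time $t$, the inverse length $1/\ell$, and all coupling rates are bounded by a fixed power of $X$.* The multiport can be built from $O(\log^6X)$ beam splitters [18].

The construction has three steps.

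First, a weak interaction at one point of a dispersionless ring is sampled equally by every point of the circulating field. Over many round trips it acts as a translation-invariant Hamiltonian. Auxiliary rings provide the dispersion relations and form factors, because the dark modes of the coupled rings have amplitudes that are rational in the momentum. Only $O(\log^2X)$ poles are needed.

Second, the interaction region is replaced by a few lumped modes per ring. Those that do not enter the vertex are then replaced by short loops of equal length. Two fermionic modes and one bosonic mode remain lumped.

Third, particles in loops of equal length never overtake one another. A spatial Jordan-Wigner transformation [19,20] therefore produces signs only at the junction. These signs depend on the two lumped fermionic modes and on the number parity in the short fermionic loops, which is stored in qubit 0. This step is exact.

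Since $\mathcal E\Psi$ occupies only the main loops, it can be fed in from open lines during one transit. The loops are then closed and the vertex is switched on. After time $t$ the state is released in the same way. Separated incoming wave packets correspond to independent single photons, and time-resolved counting of the output gives the joint distribution of species and positions. Momentum transfer, self-interaction, and the creation of any number of pairs are all contained in Eq. (4).

*Scaling to general field theories.*— The construction applies to any fixed number of species and fields of the form

$$
\phi_j(x)=\frac1{\sqrt L}\sum_{|p|<\Lambda}F_j(p)\,o_{s(j),p}\,e^{ipx},\qquad
H[F]=\int_0^L\!dx\;\mathcal H\big(\phi(x),\phi^\dagger(x)\big). \tag{5}
$$

The density $\mathcal H$ is Hermitian, normal ordered, and of fixed degree. It consists of kinetic terms $\phi_j^\dagger\phi_j$ and of vertices, each with an even number of fermionic factors and at most one bosonic factor. The form factors $F_j$ are arbitrary, and space may have any fixed dimension.

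Suppose there are $M$ modes, and let $X$ also bound $M$ and the coefficients. If $q$ fermionic fields enter the vertices, Eq. (4) holds with $q+1$ qubits and $O(M\log X)$ loops. There is one resonator for each bosonic field in the vertices, and the couplings may carry Jordan-Wigner strings on the $q$ qubits.

For example, a two-component Fermi gas with a regularized contact interaction needs three qubits in any dimension. In the cutoff Yukawa theory in 3+1 dimensions, each Dirac component is a sum of four fields or their adjoints. Seventeen qubits therefore suffice for every volume and cutoff.

*Conclusions.*— We have shown that transmission lines can carry the fermionic as well as the bosonic modes of a QFT, so that the number of qubits is independent of the number of modes. The quantum information resides in the lines, whose length-bandwidth product grows polynomially.

The gain is in components and control, and not in speed. The exponents in our running time are large and unoptimized. We have not analyzed loss or the finite bandwidth of real scatterers, and Eq. (3) would require continuous pump tones in the laboratory. Determining how these imperfections limit the attainable size remains open.

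---

## Supplemental Material

### I. Quantum field theory model

Let $N$ be the total number of excitations. For a number, vector, or one-particle operator, $A\lesssim\zeta$ means that its norm is at most $X^c\zeta$. For a Fock-space operator, it means that $A$ changes $N$ by a bounded amount and has norm at most $[X(N+1)]^c\zeta$ on each $N$-particle sector.

We fix parameters in this order: the cutoff $\Lambda$, the pole accuracy $\delta$, then $\beta$ and $\tau$, then $\theta$, and finally $\mu$ and $\ell$. The exponent $c$ may depend on exponents already chosen, but never on $X$ or on parameters still free. We may assume that $X$ exceeds any given constant.

We repeatedly use Duhamel's inequality,

$$
\|e^{-iH't}\Phi(0)-\Phi(t)\|\le\int_0^t ds\,\|(i\partial_s-H')\Phi(s)\|. \tag{S1}
$$

**Growth of the particle number**

Suppose that the number-changing part of a Hamiltonian changes $N$ by a bounded amount and has norm at most $v\sqrt{N+1}$ on each sector. This holds for Eq. (5), because fermionic fields are bounded. The Dyson series then converges on finite-particle vectors.

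For $M_j=\langle(N+1)^j\rangle$, the commutator with $(N+1)^j$ gives $|\dot M_j|\le c_jv\,M_{j-1/2}\le c_jv\,M_j^{1-1/(2j)}$. Hence, as in Ref. [8],

$$
M_j(s)\le\big(\sqrt{N_0+1}+c_jvs\big)^{2j}. \tag{S2}
$$

When $v\lesssim1$, an operator bound $A\lesssim\zeta$ therefore implies $\|A\Psi(s)\|\lesssim\zeta$ for $s\le T$.

**Removal of the ultraviolet cutoff**

Let $H_\Lambda$ be Eq. (1) with the interaction restricted to momenta below $\Lambda\ge X$. The sums $\sum_p\omega_p^{-1}$ and $\sum_k\lambda_k^2|k|$ grow at most logarithmically, so $v\lesssim(\log\Lambda)^{3/2}$.

For $\Lambda'>\Lambda$, the difference $H_{\Lambda'}-H_\Lambda$ is a sum of eight cubic Wick monomials. By the standard number estimate [21], each is bounded on the $N$-particle sector by a constant times $(N+1)^{3/2}$ times the $\ell^2$ norm of its kernel.

By momentum conservation, the second largest momentum in a kernel is at least half the largest. Summing over the smallest and then the largest momentum bounds the squared kernel norm:

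$$
\frac{g^2}{L}\sum_{\substack{p\pm p'\pm k=0,\ k\ne0\\ \max(|p|,|p'|,|k|)\ge\Lambda}}\frac1{\omega_p\omega_{p'}|k|}
\;\lesssim\;\sum_{|p|\ge\Lambda}\frac{\log|p|}{p^2}\;\lesssim\;\frac{\log\Lambda}{\Lambda}.
$$

Equations (S1) and (S2) now give, uniformly in $\Lambda'$,

$$
\|(e^{-iH_{\Lambda'}T}-e^{-iH_\Lambda T})\Psi\|\lesssim(\log\Lambda)^c\,\Lambda^{-1/2}. \tag{S3}
$$

The propagators thus converge strongly, and their limit defines $e^{-iHT}$. We fix a polynomially large $\Lambda$, halfway between two allowed momenta, for which the error (S3) is at most $\varepsilon/4$.

On the modes below $\Lambda$, $H_\Lambda$ has the form $H[F]$ of Eq. (5) with six fields. Three are kinetic, with form factors $\sqrt{\omega_p}$, $\sqrt{\omega_p}$, and $\sqrt{|p|}$. The others have $F_b=F_d=(2\omega_p)^{-1/2}$ and $F_a=-i\lambda_p\sqrt{|p|/2}$, with $F_a(0)=0$. They form the vertex

$$
(\phi_b^\dagger\phi_b-\phi_d^\dagger\phi_d+\phi_b^\dagger\phi_d^\dagger+\phi_d\phi_b)(\phi_a+\phi_a^\dagger). \tag{S4}
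$$

**Pole expansion of the form factors**

Extend $F_j$ by zero above the cutoff. For any inverse-polynomial $\delta$, we construct

$$
\tilde F_j(p)=\sum_{r\in R_j}\frac{\gamma_r}{p-z_r},\qquad \|\tilde F_j-F_j\|_{\ell^2}\le\delta, \tag{S5}
$$

with $O(\log^2X)$ poles. They satisfy $\gamma_r,z_r,\rho^{-1}\lesssim1$, where $\rho$ is the distance from the poles to the momentum lattice. This rate is familiar from rational approximation theory [22].

Divide $(-\Lambda,\Lambda)$ into a fixed number of intervals, with endpoints halfway between lattice points. One interval contains only $p=0$, and there we take $F_j$ to be constant. The others respect the pieces of assumption (i).

On each interval, $F_j$ extends analytically, with a polynomial bound, to the closed square having that interval as a diagonal. The integral

$$
\frac1{2\pi i}\oint\frac{F_j(z)\,dz}{z-p}
$$

around the square equals $F_j(p)$ for $p$ inside and vanishes for $p$ outside.

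Cut each side at distances $\pi/L,\,2\pi/L,\,4\pi/L,\dots$ from its real endpoint. This gives $O(\log X)$ pieces. A piece of length $\Delta$ lies at distance at least $\max(\Delta,\pi/L)/\sqrt2$ from every lattice point.

On each piece, replace $1/(z-p)$ by its polynomial interpolant in $z$ at $n$ Chebyshev nodes. If $Q$ is the monic polynomial vanishing at the nodes, the relative error is exactly

$$
\left|\frac{Q(z)}{Q(p)}\right|\le\frac{2(\Delta/4)^n}{(\Delta/\sqrt2)^n}\le2^{1-n}.
$$

Integration gives Eq. (S5), with the nodes as poles and an $\ell^2$ error $\lesssim2^{-n}$. Thus $n=O(\log X)$ suffices. The coefficients are polynomially bounded because the Lebesgue constant of the nodes is $O(\log n)$.

### II. Coupled-ring model

In this section and the next, the carriers have the statistics of the simulated particles. Photons and qubits enter in Sec. IV.

**Dark modes**

Take one main ring for each species. For each pole $r\in R_j$, add an auxiliary ring belonging to the species $s=s(j)$. All rings have length $L$ and unit velocity, so their free Hamiltonian is the total momentum $P$.

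On the arc $|x|\le\tau$, let $w(x)\propto(1-x^2/\tau^2)^\mu$, with $\int w=1$ and integer $2\le\mu\le X$. Its Fourier transform $\hat w$ is real, with $|\hat w|\le1$ and $|1-\hat w(p)|\le p^2\tau^2/2$. Define

$$
\chi_r=\frac1{\sqrt L}\sum_p\hat w(p)\big[(p-z_r)\,o_{r,p}-\beta\,o_{s,p}\big],\qquad
\hat\phi_j=\frac1{\beta\sqrt L}\sum_p\hat w(p)\sum_{r\in R_j}\gamma_r\,o_{r,p}. \tag{S6}
$$

The spatial profiles of these modes are combinations of $w$ and $w'$. They are therefore polynomials supported on the arc. The ring Hamiltonian is $P+W$, where

$$
W=\nu K+\eta V,\qquad K=\sum_r\chi_r^\dagger\chi_r,\qquad V=L\,\mathcal H(\hat\phi,\hat\phi^\dagger),\qquad \nu=\theta^3,\quad\eta=\theta^5, \tag{S7}
$$

and $0<\theta<1$. In this section we keep only the modes with $|p|\le B=4\mu/\tau$, taking $\tau$ small enough that $B>\Lambda$. The other modes are accounted for in Sec. III.

Write $W=\sum_kW_k$ with $[P,W_k]=kW_k$, so that $W_0=\nu K_0+\eta V_0$ conserves momentum. For a given species and momentum, the one-particle matrix of $K_0$ is $\hat w(p)^2A_p^\dagger A_p/L$. Row $r$ of $A_p$ has the entry $-\beta$ on the main ring and $p-z_r$ on ring $r$.

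Since $A_pA_p^\dagger\ge\rho^2$, the matrix $A_p$ has exactly one null vector,

$$
\frac1{\mathcal N_p}\Big(1,\ \Big\{\frac{\beta}{p-z_r}\Big\}_r\Big),\qquad
\mathcal N_p^2=1+\sum_r\frac{\beta^2}{|p-z_r|^2}. \tag{S8}
$$

We call it the dark mode. The remaining, bright, eigenmodes of $K_0$ have eigenvalues at least $\rho^2\hat w(p)^2/L$.

Identify the dark modes with the modes of the QFT, and let $\Pi$ project onto the vacuum of the bright modes. Normal ordering gives

$$
\Pi V_0\Pi=H[G],\qquad G_j(p)=\hat w(p)\tilde F_j(p)/\mathcal N_p\quad(|p|\le B). \tag{S9}
$$

Because $F_j$ vanishes above $\Lambda$, we have $\|G_j-F_j\|_{\ell^2}\le\delta+X^c(\beta^2+\tau^2)$. Moreover $H[G]-H[F]\lesssim\max_j\|G_j-F_j\|_{\ell^2}$, with an exponent independent of $\delta$, $\beta$, and $\tau$. By Eqs. (S1) and (S2), inverse-polynomial choices of these three parameters ensure

$$
\|(e^{-iH[G]T}-e^{-iH[F]T})\Psi\|\le\varepsilon/4. \tag{S10}
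$$

**Effective Hamiltonian**

With $\beta$ and $\tau$ fixed, $K$ and $V$ are sums of polynomially many monomials with polynomially bounded coefficients. We first average over round trips. Put $Y_1=-\sum_{k\ne0}W_k/k$, so that $Y_1\lesssim\nu$ and $[P,Y_1]=W_0-W$. Then

$$
(P+W)(1+Y_1)-(1+Y_1)(P+W_0)=WY_1-Y_1W_0\lesssim\nu^2=\eta\theta. \tag{S11}
$$

Next we eliminate the bright modes, by a quantitative form of the Zeno argument [23]. Let

$$
V_\perp=(1-\Pi)V_0\Pi,\qquad Y_2=-\frac\eta\nu\,(K_0+\theta)^{-1}V_\perp .
$$

The operator $Y_2$ commutes with $P$, and $Y_2\lesssim\theta$. Using $K_0\Pi=0$,

$$
W_0(\Pi+Y_2)-(\Pi+Y_2)\,\eta H[G]
=\eta\,\frac{\theta}{K_0+\theta}V_\perp+\eta\big(V_0Y_2-Y_2H[G]\big). \tag{S12}
$$

The last term is $\lesssim\eta\theta$.

For the first term, note that each monomial in $V_\perp$ creates at least one bright excitation. If its momentum is $p$, the coefficient of the monomial contains a factor $\hat w(p)$. Its range lies in a spectral subspace where $K_0\ge\rho^2\hat w(p)^2/L$. The inequality

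$$
\frac{\theta\,|\hat w|}{\rho^2\hat w^2/L+\theta}\le\frac{\sqrt{L\theta}}{2\rho}
$$

shows that this term is $\lesssim\eta\sqrt\theta$, even near zeros of $\hat w$.

Combining Eqs. (S11) and (S12), the operator $Y=(1+Y_1)(\Pi+Y_2)$ satisfies

$$
(P+W)Y-Y\big(P+\eta H[G]\big)\lesssim\eta\sqrt\theta,\qquad Y-\Pi\lesssim\theta, \tag{S13}
$$

uniformly in $\mu\le X$.

### III. Superconducting circuit model

A one-particle state of a linear network consists of amplitudes $y(x)$ on the loops and a vector $c$ of amplitudes on lumped levels. Let $y^-$ and $y^+$ collect the values arriving at and leaving the junction. The equations of motion are

$$
\partial_ty=-\partial_xy,\qquad y^+=Uy^-+Cc,\qquad
i\dot c=\big(\Omega-\tfrac i2C^\dagger C\big)c-iC^\dagger Uy^-, \tag{S14}
$$

with $U$ unitary and $\Omega$ Hermitian. Comparing coefficients shows that a linear rule for $(y^+,\dot c)$ in terms of $(y^-,c)$ has this form exactly when it conserves flux,

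$$
2\,{\rm Re}\langle c,\dot c\rangle=\|y^-\|^2-\|y^+\|^2. \tag{S15}
$$

The generator $h$ is then symmetric. It is self-adjoint, because $(h\pm i)u=f$ reduces to a square linear system whose homogeneous version has only the zero solution.

**From the arc to lumped levels**

We first check that the profiles in Eq. (S6) lie almost entirely below $B$. Integrate by parts $\mu$ times. Rodrigues' formula gives $|\partial^\mu(1-x^2)^\mu|\le2^\mu\mu!$ on $[-1,1]$, and $\int_{-1}^1(1-x^2)^\mu dx\ge2/(\mu+1)$. Hence

$$
|\hat w(p)|\le(\mu+1)\,2^{-\mu}\,(B/|p|)^\mu. \tag{S16}
$$

The parts of $w$ and $w'$ above $B$ therefore have norm $\lesssim2^{-\mu}$.

Outside the arc, each ring becomes a long loop of length $L-2\tau$. On the arc we retain only the polynomials $c(x)$ of degree below $n=24\mu$, and regard them as $n$ levels.

Let $e_\pm$ be the polynomials with $\langle e_\pm,c\rangle=c(\pm\tau)$. Let $h_W$ be the one-particle operator of $\nu K$ plus the kinetic terms of $\eta V$, now without the restriction to $|p|\le B$. It acts within the retained polynomials. On each ring we set

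$$
y^+=c(\tau)+\Delta,\qquad \dot c=-c'+(e_--e_+)\Delta-ih_Wc,\qquad \Delta=y^--c(-\tau). \tag{S17}
$$

The Hermitian operator $h_W$ does not contribute to the flux. The other terms give $|c(-\tau)+\Delta|^2-|c(\tau)+\Delta|^2$ on each ring, so Eq. (S15) holds. Call the generator $h_1$.

Consider a normalized plane wave $u_p$ on one ring, with $|p|\le B$. On the arc, replace it by its Taylor polynomial of degree $n-1$, plus the linear function that restores its values at $\pm\tau$. The resulting vector $\tilde u_p$ has $\Delta=0$ and satisfies the boundary condition exactly.

Since $(B\tau)^n/n!\le(e/6)^n\le2^{-n}$, both the change in the function and the change in its derivative are $\lesssim2^{-\mu}$. Thus

$$
\tilde u_p-u_p\lesssim2^{-\mu},\qquad h_1\tilde u_p-(p+h_W)u_p\lesssim2^{-\mu}. \tag{S18}
$$

**From lumped levels to short loops**

The modes $\hat\phi_j$ that enter the vertices are mutually orthogonal, since they occupy different rings. Normalize them and complete them to an orthonormal basis of levels, separately for each species.

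Keep these vertex levels, and replace every other level by a loop of length $\ell$. We do so by substituting in Eq. (S17)

$$
c_i\to\frac{\sqrt\ell}2\,(y_i^++y_i^-),\qquad \dot c_i\to\frac{y_i^+-y_i^-}{\sqrt\ell}, \tag{S19}
$$

which is Richards' transformation of microwave engineering [24].

Under this substitution $2\,{\rm Re}(\bar c_i\dot c_i)$ becomes $|y_i^+|^2-|y_i^-|^2$. Equation (S15) therefore continues to hold, now for all loops and the remaining levels.

The equations for $y^+$ form a square system. It is nonsingular because, by Eq. (S15), $y^-=0$ and $c=0$ force $y^+=0$. We obtain a junction of the form (S14), with generator $h$.

Its rates are polynomially bounded. Indeed, for $y^-=0$, Eqs. (S15) and (S17) give $\|y^+\|^2\lesssim\|c\|(\|c\|+\|y^+\|)$. Hence $C\lesssim1$, and then $\Omega\lesssim1$.

Identify each replaced level with the constant function $\ell^{-1/2}$ on its loop. Given $u$ in the domain of $h_1$, let $c_i$ and $\dot c_i$ be the components of $u$ and $-ih_1u$. Put on loop $i$ the affine function whose end values satisfy Eq. (S19).

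The resulting vector $u'$ obeys the new boundary conditions. On loop $i$, $-\partial_xy$ is the constant $\dot c_i/\sqrt\ell$. Consequently

$$
hu'=h_1u,\qquad \|u'-u\|\le\ell\,\|h_1u\|. \tag{S20}
$$

**Many-body error**

Let $J_0$ be the linear map $u_p\mapsto\tilde u_p'$ on the polynomially many ring modes with $|p|\le B$. Set $J=J_0(J_0^\dagger J_0)^{-1/2}$ and $\xi=2^{-\mu}+\ell$. For small $\xi$, Eqs. (S16), (S18), and (S20) show that $J$ is an isometry into the domain of $h$, with

$$
J-1\lesssim\xi,\qquad hJ-J(p+h_W^B)\lesssim\xi .
$$

Here $h_W^B$ is the compression of $h_W$ to $|p|\le B$.

Let $\Gamma$ and $d\Gamma$ denote second quantization. The network Hamiltonian is $H_{\rm net}=d\Gamma(h)+\eta V_{\rm v}$, where $V_{\rm v}$ is the vertex part of $V$ and acts only on the remaining levels.

The isometry $\Gamma(J)$ intertwines the creation and annihilation operators of a mode $f$ with those of $Jf$. Each vertex profile differs by $\lesssim\xi$ from the image under $J$ of its part below $B$. Therefore

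$$
H_{\rm net}\Gamma(J)-\Gamma(J)(P+W)\lesssim\xi. \tag{S21}
$$

### IV. Information encoding

**Exact Fermi statistics**

The bosonic part of $H_{\rm net}$ is already a network of lines and resonators. Consider the fermionic part, with levels $c_1,\dots,c_q$, and let $f^\pm$ remove a fermion at a port.

Antisymmetrized products of vectors in the domain of $h$ span a core for $d\Gamma(h)$. On this core, Eq. (S14) becomes

$$
f^+\Phi=(Uf^-+Cc)\Phi,\qquad
d\Gamma(h)\Phi=\big[D+c^\dagger(\Omega-\tfrac i2C^\dagger C)c-ic^\dagger C^\dagger Uf^-\big]\Phi, \tag{S22}
$$

where $D=-i\sum_j\partial_{x_j}$ advances all particles in the loops.

A photonic junction with qubit-valued scattering matrix $\mathsf S$, coupling vector $\mathsf L$, and qubit Hamiltonian $H_q$ is described by the symmetric operator [17]

$$
a^+\Phi=(\mathsf Sa^-+\mathsf L)\Phi,\qquad
H_{\rm ph}\Phi=\big[D+H_q-\tfrac i2\mathsf L^\dagger\mathsf L-i\mathsf L^\dagger\mathsf Sa^-\big]\Phi, \tag{S23}
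$$

where $a^\pm$ remove a photon at a port.

To map one problem to the other, order the fermionic creation operators as follows. The levels come first. They are followed by all particles in short loops, by increasing position, and then by all particles in long loops, by increasing position.

Replace the particles by photons and the levels by qubits, so that $c_j=Z_1\cdots Z_{j-1}\sigma_j^-$. Set qubit 0 so that $Z_0$ equals the parity of the number of particles in the short loops.

This map is an isometry. It commutes with $D$, since a common translation preserves the order. Counting transpositions in the sector of parity $\mathcal P$ gives $f^\pm=\Sigma^\pm a^\pm$, with the following factors, where $\mathcal Z=Z_1\cdots Z_q$:

| Loop | $\Sigma^+$ (start of loop) | $\Sigma^-$ (end of loop) |
|---|---|---|
| short | $\mathcal Z\sigma_0^x$ | $\mathcal ZZ_0\sigma_0^x$ |
| long | $\mathcal ZZ_0$ | $-\mathcal P$ |

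The factor $\sigma_0^x$ updates the stored parity when a particle is removed from a short loop. A particle at the end of a long loop is last in the ordering, which gives $-\mathcal P$.

Equation (S22) is now identical to Eq. (S23), with

$$
\mathsf S=(\Sigma^+)^\dagger U\,\Sigma^-,\qquad \mathsf L=(\Sigma^+)^\dagger Cc,\qquad H_q=c^\dagger\Omega c. \tag{S24}
$$

This is the junction $(U,Cc)$ with Pauli scatterers in series at its inputs and outputs. The encoded sector is invariant. On it the symmetric operator $H_{\rm ph}$ extends the image of an essentially self-adjoint operator, so the two evolutions coincide.

For Eq. (1) we have $q=2$, and the $b$ and $d$ networks have separate ports. The factor $Z_1$ in $c_2$ can then be absorbed into both $\Sigma^\pm$ on the $d$ ports, leaving ordinary dipole couplings. The vertex (S4) becomes Eq. (3). Thus $H_{\rm c}$ is unitarily equivalent to $H_{\rm net}$ on this sector.

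**Total error**

Consider the trajectory

$$
\Phi(s)=\Gamma(J)\,Y\,e^{-i(P+\eta H[G])s}\,\Psi .
$$

By Eqs. (S2), (S13), and (S21), its residual in Eq. (S1) is $\lesssim\eta\sqrt\theta+\xi$ for $s\le t=T/\eta$. Choose $\theta$ so that $t$ is a multiple of $L$, which gives $e^{-iPt}=1$. Then

$$
\big\|e^{-iH_{\rm net}t}\,\Gamma(J)\Psi-\Gamma(J)\,e^{-iH[G]T}\Psi\big\|\lesssim\sqrt\theta+\xi/\eta. \tag{S25}
$$

It remains to compare the dark modes with the encoding $\mathcal E$. Under the ordering map above, $\mathcal E$ is the second quantization of the isometry that compresses $(0,L)$ onto the main loop $(\tau,L-\tau)$.

For $|p|<\Lambda$, the compressed plane wave differs from the dark mode (S8) by $\lesssim\beta+\sqrt\tau$. The exponent in this bound is independent of $\beta$ and $\tau$. When fixing them, we can therefore also require that the resulting errors on $\Psi$ and $e^{-iH[F]T}\Psi$ add up to at most $\varepsilon/4$. The map $J$ contributes a further error $\lesssim\xi$.

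Finally, take $\theta$ inverse polynomial, then $\mu=O(\log X)$ and $\ell$ inverse polynomial, so that this last error and Eq. (S25) together are at most $\varepsilon/4$. The condition $\mu\le X$ holds for large $X$. Adding Eqs. (S3) and (S10) proves Eq. (4).

There is one long loop per species and per pole, $O(\log^2X)$ in total. Each contributes at most $24\mu$ short loops, giving $O(\log^3X)$.

### V. Higher dimensions and scalability

Sections II–IV use only the form (5) and the expansion (S5). For arbitrary form factors, assign to each momentum $p_0$ in the support of $F_j$ the pole $z=p_0+i\rho$ and the coefficient $\gamma=-i\rho F_j(p_0)$. This term reproduces $F_j(p_0)$ exactly, and has $\ell^2$ norm $\lesssim\rho$ on the other lattice points. An inverse-polynomial $\rho$ therefore gives Eq. (S5) with $O(M)$ poles, and hence $O(M\log X)$ loops.

In $d$ spatial dimensions, label the momenta by integer vectors with $|n_i|\le n_{\max}$. Let $\kappa\ge2$ bound the degree of $\mathcal H$. As in synthetic frequency lattices [25], relabel them by

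$$
\mathbf n\mapsto\sum_{i=1}^d n_i\,(\kappa n_{\max}+1)^{i-1}.
$$

A signed sum of at most $\kappa$ vectors has components of modulus at most $\kappa n_{\max}$. Its image therefore vanishes only if the sum itself vanishes. The relabeling is thus injective and preserves momentum conservation at every vertex, with polynomially bounded labels.

After absorbing volume factors into the coefficients, the theory has exactly the one-dimensional form (5). Applying $\mathcal E$ to the relabeled modes gives Eq. (4) with $q+1$ qubits.

## References

[1] S. P. Jordan, K. S. M. Lee, and J. Preskill, Science **336**, 1130 (2012).

[2] J. Casanova *et al.*, Phys. Rev. Lett. **107**, 260501 (2011).

[3] L. García-Álvarez, J. Casanova, A. Mezzacapo, I. L. Egusquiza, L. Lamata, G. Romero, and E. Solano, Phys. Rev. Lett. **114**, 070502 (2015); arXiv:1404.2868.

[4] Z. Davoudi, N. M. Linke, and G. Pagano, Phys. Rev. Research **3**, 043072 (2021).

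[5] E. Crane *et al.*, arXiv:2409.03747.

[6] S. Abel, M. Spannowsky, and S. Williams, arXiv:2610.32882.

[7] J. Y. Araz, J. Forshaw, and R. Jenkinson, arXiv:2611.00201.

[8] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).

[9] M. Kreshchuk *et al.*, Phys. Rev. A **105**, 032418 (2022).

[10] H. Pichler, S. Choi, P. Zoller, and M. D. Lukin, Proc. Natl. Acad. Sci. USA **114**, 11362 (2017).

[11] K. Wan, S. Choi, I. H. Kim, N. Shutty, and P. Hayden, arXiv:2011.08213; B. Bartlett, O. Y. Long, A. Dutt, and S. Fan, arXiv:2211.09805.

[12] L. Yuan *et al.*, arXiv:1909.12466.

[13] N. C. M. Pham and R. A. Santos, arXiv:2604.08466.

[14] S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu, and Z. Li, arXiv:2610.02130.

[15] J. Kerckhoff, H. I. Nurdin, D. S. Pavlichin, and H. Mabuchi, Phys. Rev. Lett. **105**, 040502 (2010).

[16] J.-C. Besse *et al.*, Phys. Rev. X **10**, 011046 (2020).

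[17] J. Gough and M. R. James, Commun. Math. Phys. **287**, 1109 (2009).

[18] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[19] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[20] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **104**, 457 (1986).

[21] J. Glimm and A. Jaffe, *Quantum Field Theory and Statistical Mechanics: Expositions* (Birkhäuser, Boston, 1985).

[22] D. J. Newman, Michigan Math. J. **11**, 11 (1964).

[23] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[24] P. I. Richards, Proc. IRE **36**, 217 (1948).

[25] L. Yuan *et al.*, arXiv:1710.01373.
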